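\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Qb{\overline{\QQ}}
\def\Qlb{\overline{\QQ}_\ell}
\def\Qcm{\QQ^{\mathrm{cm}}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Ad{\mathrm{Ad}}
\def\Gal{\mathrm{Gal}}
\def\Emb{\mathrm{Emb}}
\def\Frob{\mathrm{Frob}}
\def\cW{\mathcal W}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Hodge Symmetry and Geometric Lifts]{Hodge Symmetry and Geometric Lifts of Galois Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hodge--Tate cocharacters of a pure weakly compatible system of Galois representations, over any number field and with values in any connected reductive group, satisfy Hodge symmetry modulo coroots. It follows that every member of the system has a geometric lift through every central torus extension, as soon as the base field contains a CM field. This answers Conrad's lifting question for such systems. For an arbitrary smooth projective variety, we prove the same statements for the $\ell$-adic monodromy group itself, at a set of primes of positive density.
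\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $K$ be a number field with absolute Galois group $\Gamma_K$. An $\ell$-adic representation of $\Gamma_K$ is called geometric if it is unramified almost everywhere and de Rham at the places above $\ell$. The Fontaine--Mazur conjecture \cite{FM} predicts that the irreducible ones come from motives. They should therefore have archimedean properties that are not visible in the definition. Two such properties, and the relation between them, are the subject of this paper.

The first is purity: the Frobenius eigenvalues at a given place should be algebraic numbers whose complex absolute values all agree. The second is Hodge symmetry: complex conjugation should relate the Hodge--Tate weights at different embeddings of $K$. These weights are defined by unrelated decomposition groups, so the second property is a global one. For characters, both properties follow from class field theory.

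Hodge symmetry governs a basic lifting problem. Let $\widetilde H\to H$ be a \emph{central torus extension}, that is, a surjection of connected reductive groups whose kernel is a central torus. Examples are $\GL_n\to\PGL_n$ and $\mathrm{GSpin}_n\to\mathrm{SO}_n$. Conrad \cite{Con} asked when a geometric representation
\[
\rho:\Gamma_K\rightarrow H(\Qlb)
\]
has a geometric lift to $\widetilde H(\Qlb)$. The Kuga--Satake construction produces such a lift for a K3 surface. The general question is the Galois counterpart of Serre's lifting questions for motives \cite[\S8]{SerMot}.

\medskip
\noindent\textbf{Main results.} Continuous lifts always exist, by a theorem of Tate. There is no local obstruction either, by work of Wintenberger \cite{Win95}, Conrad \cite{Con} and Patrikis \cite{Pat19}. Patrikis identified the global obstruction and constructed geometric lifts \emph{assuming} Hodge symmetry, first for single representations \cite[\S3.2]{Pat19} and then, with uniform control of ramification, for systems \cite{Pat17}. He also showed that lifts need not exist over totally real fields.

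The symmetry hypothesis can be checked when the $H$-structure is known to come from Hodge theory or from an automorphic form. For an abstract compatible system it is usually imposed as an axiom, alongside the condition on Frobenius eigenvalues; see \cite[\S5.1]{BLGGT}. We show that the part of Hodge symmetry needed for lifting follows from the condition on Frobenius eigenvalues.

Let $\pi_1(H)$ be the quotient of the cocharacter lattice of $H$ by the coroot lattice. In a weakly compatible system (Definition \ref{weakly}), the Hodge--Tate cocharacter at an embedding $\tau:K\to\Qb$ has a class $h(\tau)\in\pi_1(H)$. Purity, for us, refers only to Frobenius eigenvalues. Our first result is Theorem \ref{mainA}:

\medskip
\noindent\textbf{Theorem A.} Let $K$ be any number field and $\{\rho_\iota\}$ a pure weakly compatible system of representations of $\Gamma_K$ with values in a connected reductive group $H$.
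\begin{enumerate}
\item The sum $h(\tau)+h(c\tau)\in\pi_1(H)$ depends neither on $\tau$ nor on the complex conjugation $c\in\Gamma_\QQ$.
\item If $K$ contains a CM field, then every $\rho_\iota$ has a geometric lift through every central torus extension of $H$.
\end{enumerate}

\medskip
In particular, the lifts always exist over $K(\sqrt{-1})$. If $K$ contains no CM field, Proposition \ref{lifting} gives the exact condition for a lift over $K$.

Our second result concerns the cohomology of a smooth projective variety $Y/K$. Let $\rho_\ell$ be the representation on $H^i(Y_{\Qb},\Qlb)$, and let $G_\ell$ be the Zariski closure of its image. Hodge theory gives the symmetry of the Hodge--Tate weights in the ambient general linear group. It does not give it in $G_\ell$, because the tensors defining $G_\ell$ are not known to be combinations of Hodge classes. For example, if a constituent of $\rho_\ell$ is a tensor product, it is not clear that the factors can be chosen to be geometric. We prove the following (Theorem \ref{mainB}) without assuming the Tate or Mumford--Tate conjectures, or the semisimplicity of $\rho_\ell$.

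\medskip
\noindent\textbf{Theorem B.} There is a number field $E$ such that the following holds for all primes $\ell$ that split completely in $E$, outside a set of density zero. If $K$ contains a CM field, then for every homomorphism $G_\ell\to H$ to a connected reductive group, the composite $\Gamma_K\to H(\Qlb)$ has a geometric lift through every central torus extension of $H$.

\medskip
As an application, for primes as in Theorem B, each irreducible summand of a Gauss--Manin local system descends to a pure geometric local system over a number field (Corollary \ref{localSystems}). This is a global version, for such summands, of Petrov's theorem that geometrically irreducible local systems over $\ell$-adic fields are de Rham up to a twist \cite{Pet}.

There are two limitations. Theorem B is expected to hold for every $\ell$, and we obtain only a set of positive density (see Remark \ref{whySplit}). In Theorem A we obtain lifts for every $\ell$, but we do not prove that they form a compatible system.

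\medskip
\noindent\textbf{Methods.} Abelian pieces of rational Galois representations come from algebraic Hecke characters, by results of Serre \cite{SerAb}, Henniart \cite{Hen} and B\"ockle--Hui \cite{BH25}. Their weights are therefore symmetric. The lifting obstruction, however, lies in the torsion of $\pi_1(H)$, which no algebraic character of $H$ detects.

We use instead an abelian piece that exists only on rational points. If $r$ takes values in $\PGL_n(\QQ_\ell)$, then $\det r$ is a character with values in $\QQ_\ell^\times/\QQ_\ell^{\times n}$. When $r$ is crystalline and $\ell$ splits in $K$, the ramification of this character records the classes $h(\tau)\in\ZZ/n$. Artin reciprocity then identifies its value at a suitable principal prime $v=(\pi)$, up to inversion, with
\[
\beta=\prod_\tau\tau(\pi)^{h(\tau)}.
\]
The same value can be computed from the ratios of the Frobenius eigenvalues at $v$. By purity, the $n$th roots of these ratios generate a subfield of a CM field. Letting $\ell$ vary forces $\beta^{1/n}$ into the compositum of $K$ with a CM field, and this is possible only if $h(c\tau)=-h(\tau)$. The argument uses nothing about Frobenius except its eigenvalues. So it applies to the groups $G_\ell$ without any identification between them.

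Comparing Kummer extensions through their split primes is the method of Corrales-Rodrig\'a\~nez and Schoof \cite{CS}, which Khare \cite{Kh} applied to compatible systems of characters. Abelian quotients of the rational points of a monodromy group were used by Wintenberger \cite{Win02} in his work on homotheties.

\medskip
\noindent\textbf{The structure of this paper.} Section \ref{prelim} collects the results we quote and three elementary lemmas. Section \ref{characters} reduces the lifting problem to a symmetry statement. Section \ref{projective} proves this statement for projective representations and contains the main argument. Section \ref{systems} deduces Theorems A and B.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item[--] Number fields are subfields of a fixed $\Qb$, and $\Emb(K)=\mathrm{Hom}(K,\Qb)$. The letter $c$ denotes an arbitrary complex conjugation in $\Gamma_\QQ$.
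\item[--] $\Qcm$ is the compositum of all CM fields. It is the fixed field of all products $cc'$ of two complex conjugations, and $c$ is central in $\Gal(\Qcm/\QQ)$.
\item[--] An algebraic number $x$ is \emph{unimodular} if all its complex absolute values are $1$. Then $c(x)=x^{-1}$ for every $c$, so $x\in\Qcm$. All roots of a unimodular number are unimodular.
\item[--] $\iota$ denotes an embedding $\Qb\to\Qlb$, for a varying prime $\ell$. For $\tau\in\Emb(K)$, the map $\iota\tau$ determines a place $w\mid\ell$ and an embedding $K_w\to\Qlb$.
\item[--] Galois representations are continuous. The cyclotomic character $\chi_\ell$ has Hodge--Tate weight $1$. Density means natural density.
\item[--] A linear representation is \emph{pure} if there is a real number $k$ such that, for almost all $v$, the eigenvalues of $\Frob_v$ are algebraic with all complex absolute values equal to $(Nv)^{k/2}$.
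\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Some Galois-Theoretic Background}

Let $G$ be a connected linear algebraic group over an algebraically closed field of characteristic zero. Its fundamental group $\pi_1(G)$ is the cocharacter lattice of its reductive quotient modulo coroots \cite{Bor}. It is functorial in $G$. We identify $\pi_1(\PGL_n)$ with $\ZZ/n$ by lifting a cocharacter to $\GL_n$ and summing its weights. If $G$ is reductive, the map
\begin{equation}\label{inj}
\pi_1(G)\longrightarrow\pi_1(G^{\mathrm{ad}})\times X_*(G^{\mathrm{ab}})
\end{equation}
is injective, since $G\to G^{\mathrm{ad}}\times G^{\mathrm{ab}}$ is a central isogeny.

A representation $\rho:\Gamma_K\to G(\Qlb)$ is de Rham, crystalline or geometric if its composite with a faithful linear representation of $G$ is. If $\rho$ is de Rham and $\iota$ is given, the Hodge--Tate cocharacters at the embeddings $\iota\tau$ define a function
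\[
h_\rho:\Emb(K)\longrightarrow\pi_1(G).
\]
We call it the \emph{type} of $\rho$ and omit $\iota$ from the notation. The type is compatible with homomorphisms of connected groups. For a finite extension $K'/K$, the type of $\rho|_{\Gamma_{K'}}$ is $\tau'\mapsto h_\rho(\tau'|_K)$.

The first part of the next theorem is a consequence of Tate's theorem \cite[\S5]{Con}. For the second, see \cite{Win95}, \cite[\S6]{Con} and \cite[\S3.2]{Pat19}.

\begin{theo}\label{quotedLifts}
Let $\widetilde H\to H$ be a central torus extension over $\Qlb$.
\begin{enumerate}
\item Every representation $\Gamma_K\to H(\Qlb)$ that is unramified almost everywhere has a lift to $\widetilde H(\Qlb)$ that is unramified almost everywhere.
\item For a finite extension $F/\QQ_\ell$, every de Rham (resp.\ crystalline) representation $\Gamma_F\to H(\Qlb)$ has a de Rham (resp.\ crystalline) lift to $\widetilde H(\Qlb)$.
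\end{enumerate}
\end{theo}

\begin{defi}\label{compatible}
A \emph{compatible system} is a family $\rho_\iota:\Gamma_K\to\GL_d(\Qlb)$, indexed by all $\iota$, for which there are a number field $E_0$, a finite set $S$ of places and polynomials $P_v\in E_0[T]$ with the following property. For each finite place $v\notin S$ with $v\nmid\ell$, the representation $\rho_\iota$ is unramified at $v$, and $\rho_\iota(\Frob_v)$ has characteristic polynomial $\iota(P_v)$. The system is \emph{pure} if its members are.
\end{defi}

The Zariski closure of the image of $\rho_\iota$ is its monodromy group $G_\iota$. We need two facts about these groups. The first is due to Serre \cite{SerRib}, and the second to B\"ockle and Hui \cite[Theorem 1.3]{BH26}.

\begin{theo}\label{descent}
Let $\{\rho_\iota\}$ be a compatible system.
\begin{enumerate}
\item After replacing $K$ by a finite extension, all $G_\iota$ are connected.
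\item If all $\rho_\iota$ are semisimple, there is a number field $E_1$ such that each $\rho_\iota$ can be defined over the completion of $\iota(E_1)$, with monodromy group split over that completion.
\end{enumerate}
\end{theo}

\subsection{Preliminary Lemmas}

\begin{lemma}\label{det}
Let $F$ be a field of characteristic zero and let $g\in\GL_n(F)$ have eigenvalues $\alpha_1,\dots,\alpha_n$. Suppose that each ratio $\alpha_i/\alpha_j$ lies in $F^{\times n}$, and that none is a root of unity other than $1$. Then $\det g\in F^{\times n}$.
\end{lemma}

\begin{proof}
Let $s\in\Gal(\overline F/F)$ and put $u=s(\alpha_1)/\alpha_1$, which is one of the ratios. Since $s$ fixes the ratios, $s(\alpha_i)=u\alpha_i$ for all $i$. Taking the product over $i$ gives $u^n=1$, so $u=1$. Thus $\alpha_1\in F$, and $\det g=\alpha_1^n\prod_i(\alpha_i/\alpha_1)$ is an $n$th power.
\end{proof}

\begin{lemma}\label{kummer}
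Let $K/\QQ$ be Galois and contain $\mu_n$. If $\beta\in K^\times$ is an $n$th power in $K\Qcm$, then $\beta\,c(\beta)\in K^{\times n}$ for every complex conjugation $c$.
\end{lemma}

\begin{proof}
Write $\beta=b^n$ with $b\in K\Qcm$, and let $g\in\Gamma_K$. The elements $g$ and $c^{-1}gc$ agree on $K$ and on $\Qcm$. Hence $g$ and $c$ commute on $K\Qcm$. If $g(b)=\zeta b$ with $\zeta\in\mu_n$, then $g(c(b))=c(\zeta b)=\zeta^{-1}c(b)$. So $b\,c(b)$ is fixed by $\Gamma_K$, and its $n$th power is $\beta\,c(\beta)$.
\end{proof}

\begin{lemma}\label{disjoint}
Let $N_1,N_2,\dots$ be Galois extensions of $K$ of bounded degree. After passing to a subsequence, the $N_k$ contain a common Galois extension $L$ of $K$ and are linearly disjoint over $L$.
\end{lemma}

\begin{proof}
Among the Galois extensions of $K$ that lie in $N_k$ for infinitely many $k$, choose $L$ of maximal degree. Discard the $N_k$ that do not contain $L$. Suppose that finitely many terms have been selected, with compositum $C$. There are finitely many Galois extensions of $K$ between $L$ and $C$. By maximality, each one other than $L$ lies in $N_k$ for only finitely many $k$. Thus $N_k\cap C=L$ for all large $k$, and we select such a term next.
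\end{proof}

\section{Locally Algebraic Characters and Geometric Lifts}\label{characters}

This section isolates the symmetry on which lifting depends. The argument is essentially that of Patrikis \cite[\S3.2]{Pat19}. We include it because we have symmetry only modulo coroots.

\begin{defi}
A function $f$ from $\Emb(K)$ to an abelian group is \emph{symmetric} if $f(\tau)+f(c\tau)$ is independent of $\tau$ and $c$. It is \emph{odd} if this sum is always zero.
\end{defi}

Both properties can be checked after pulling back to $\Emb(K')$ for a finite extension $K'/K$, or after composing with an injective homomorphism.

A character of $\Gamma_K$, or of a decomposition group above $\ell$, has a Hodge--Tate--Sen weight in $\Qlb$ at each relevant embedding. These weights are additive, and the character is de Rham exactly when they are all integers. The de Rham characters of $\Gamma_K$ are those attached to algebraic Hecke characters. They are pure, and their weight functions are exactly the symmetric functions $\Emb(K)\to\ZZ$; see \cite{Weil} and \cite[Chapters II and III]{SerAb}.

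\begin{lemma}\label{roots}
\begin{enumerate}
\item For each character $\psi:\Gamma_K\to\Qlb^\times$ and each $N\geq1$, there is a character $\psi'$ such that $\psi'^N\psi^{-1}$ has finite order.
\item Each symmetric function $\Emb(K)\to\QQ$ is the weight function of a character of $\Gamma_K$.
\item If $K$ contains a CM field, each symmetric function $\Emb(K)\to\QQ/\ZZ$ lifts to a symmetric function $\Emb(K)\to\QQ$. Otherwise, all symmetric functions $\Emb(K)\to\QQ$ are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\psi$ is the product of a finite group and a free $\ZZ_\ell$-module of principal units. Choosing principal units that are $N$th roots of a basis gives (1). For (2), clear denominators and apply (1) to a de Rham character.

A symmetric function is invariant under all products $cc'$. It therefore factors through $\Emb(K_0)$, where $K_0=K\cap\Qcm$. If $K$ contains a CM field, then $K_0$ is a CM field. Choose one embedding of $K_0$ from each conjugate pair. Lift the values at these embeddings, and the constant $f(\tau)+f(c\tau)$, arbitrarily to $\QQ$. These choices determine a symmetric lift. If $K$ contains no CM field, then $K_0$ is totally real, so $2f$ is constant for every symmetric $f$.
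\end{proof}

Let $\widetilde H\to H$ be a central torus extension with kernel $Z$. The map $Z\to\widetilde H^{\mathrm{ab}}$ has finite kernel. We may therefore choose a homomorphism $\nu:\widetilde H\to Z$ whose restriction to $Z$ is the $N$th power map, for some $N\geq1$. Since $\pi_1(H)=\pi_1(\widetilde H)/X_*(Z)$, the map $N^{-1}\nu_*$ induces a homomorphism
\[
\epsilon:\pi_1(H)\longrightarrow X_*(Z)\otimes\QQ/\ZZ.
\]

\begin{prop}\label{lifting}
A geometric representation $\rho:\Gamma_K\to H(\Qlb)$ has a geometric lift to $\widetilde H(\Qlb)$ if and only if $\epsilon\circ h_\rho$ lifts to a symmetric function $f:\Emb(K)\to X_*(Z)\otimes\QQ$. In particular:
\begin{enumerate}
\item if $K$ contains a CM field and $h_\rho$ is symmetric, a geometric lift exists;
\item if $K$ contains no CM field, a geometric lift exists if and only if $\epsilon\circ h_\rho$ is constant.
\end{enumerate}
\end{prop}

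\begin{proof}
If $\widetilde\rho$ is a geometric lift, then $\nu\circ\widetilde\rho$ is a de Rham character with values in $Z$. We take $f$ to be $N^{-1}$ times its weight function.

Conversely, suppose that $f$ is given. By Theorem \ref{quotedLifts}(1), there is a lift $\widetilde\rho$ that is unramified almost everywhere. All characters of $\Gamma_K$ are unramified almost everywhere. By Lemma \ref{roots}(1), we may twist $\widetilde\rho$ by a $Z$-valued character so that $\nu\circ\widetilde\rho$ has finite order.

For each $w\mid\ell$, Theorem \ref{quotedLifts}(2) gives a de Rham lift $\rho_w$ of $\rho|_{\Gamma_{K_w}}$. Write $\widetilde\rho|_{\Gamma_{K_w}}=\rho_wz_w$, where $z_w$ is a $Z$-valued character. Then $(\nu\circ\rho_w)z_w^N$ has finite order. So if $\iota\tau$ induces $w$, the weight of $z_w$ at $\tau$ is rational and congruent to $-\epsilon(h_\rho(\tau))$ modulo $X_*(Z)$.

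Lemma \ref{roots}(2) gives a character $z:\Gamma_K\to Z(\Qlb)$ with weight function $f$. Each $z_wz$ has integral weights and is therefore de Rham. Thus $\widetilde\rho z$ is a geometric lift. The last two assertions follow from Lemma \ref{roots}(3).
\end{proof}

\section{Hodge Symmetry for Projective Representations}\label{projective}

We now prove the symmetry statement for $\PGL_n$. The representations at different primes are related only by the requirement that their Frobenius eigenvalues lie in common finite sets.

\begin{defi}\label{datum}
A \emph{Weil datum} over $K$ consists of a finite set $S$ of places and, for each finite place $v\notin S$, a $\Gamma_\QQ$-stable finite set $\cW_v$ of unimodular numbers. We require that the cardinalities $|\cW_v|$ be bounded and that no $\cW_v$ contain a root of unity other than $1$.

A pair $(\iota,r)$ with $r:\Gamma_K\to\PGL_n(\QQ_\ell)$ is \emph{admissible} for the datum if:
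\begin{enumerate}
\item $r$ is crystalline at all places above $\ell$;
\item for $v\notin S$ with $v\nmid\ell$, the representation $r$ is unramified at $v$ and the eigenvalues of $\Ad\,r(\Frob_v)$ lie in $\iota(\cW_v)$.
\end{enumerate}
\end{defi}

It is essential that $r$ takes values in $\PGL_n(\QQ_\ell)$, and not just in $\PGL_n(\Qlb)$. This gives a character
\[
\det r:\Gamma_K\longrightarrow\QQ_\ell^\times/\QQ_\ell^{\times n}.
\]

\subsection{The determinant on inertia}

\begin{lemma}\label{inertia}
Let $r:\Gamma_{\QQ_\ell}\to\PGL_n(\QQ_\ell)$ be crystalline, and let $m\in\ZZ/n$ be the class of its Hodge--Tate cocharacter. On the inertia subgroup, $\det r=\chi_\ell^m$ modulo $\QQ_\ell^{\times n}$.
\end{lemma}

\begin{proof}
By Theorem \ref{quotedLifts}(2), $r$ has a crystalline lift $\rho$ to $\GL_n(\Qlb)$. Let $s\in\Gal(\Qlb/\QQ_\ell)$ act on the matrix entries. Then $s\circ\rho$ is also a crystalline lift of $r$, so $s\circ\rho=\rho\otimes\eta_s$ for a character $\eta_s$. This character is crystalline, being a subrepresentation of $\mathrm{Hom}(\rho,s\circ\rho)$. As the base field is $\QQ_\ell$, the representations $\rho$ and $s\circ\rho$ have the same Hodge--Tate weights. Hence $\eta_s$ has weight zero and is unramified.

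It follows that $\rho$ maps inertia into $\GL_n(\QQ_\ell)$, so that $\det\rho$ represents $\det r$ there. Finally, $\det\rho$ is a crystalline character whose weight is congruent to $m$ modulo $n$. On inertia it is the corresponding power of $\chi_\ell$.
\end{proof}

\subsection{The determinant at Frobenius elements}

Fix a Weil datum and an integer $n$. In this subsection we assume that $K$ is Galois over $\QQ$ and contains $\mu_{4n}$. In particular, $K$ is totally imaginary and $\Emb(K)=\Gal(K/\QQ)$.

Choose a modulus $\mathfrak m$ such that every element congruent to $1$ modulo $\mathfrak m$ is an $n$th power in $K_u$ for all $u\in S$. Apply the Chebotarev theorem to the ray class field of $\mathfrak m$. We obtain principal primes
\[
v_k=(\pi_k)\notin S,\qquad\pi_k\equiv1\pmod{\mathfrak m},\qquad k=1,2,\dots,
\]
lying above distinct rational primes $p_k$ that split completely in $K$. For a function $m:\Gal(K/\QQ)\to\ZZ/n$, put
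\[
\beta_k(m)=\prod_\tau\tau(\pi_k)^{m(\tau)}\in K^\times/K^{\times n}.
\]
None of these choices depends on $\ell$.

\begin{prop}\label{reciprocity}
Let $(\iota,r)$ be admissible, where $\ell\neq p_k$ splits completely in $K$. If $\iota(\cW_{v_k})\subset\QQ_\ell^{\times n}$, then $\iota(\beta_k(h_r))$ is an $n$th power in $\QQ_\ell$.
\end{prop}

\begin{proof}
View $\delta=\det r$ as a character of the idele class group, with local components $\delta_u$. It is killed by $n$, and
\[
\prod_u\delta_u(\pi_k)=1.
\]
The archimedean factors are trivial. So are the factors at $u\in S$ with $u\nmid\ell$, since $\pi_k$ is an $n$th power there. If $u\notin S$, $u\nmid\ell$ and $u\neq v_k$, then $\delta_u$ is unramified and $\pi_k$ is a unit.

The factor at $v_k$ is $\delta(\Frob_{v_k})^{\pm1}$. The eigenvalues of $\Ad\,r(\Frob_{v_k})$ are the eigenvalue ratios of a lift of $r(\Frob_{v_k})$ to $\GL_n(\QQ_\ell)$. Thus this factor is trivial by Lemma \ref{det}.

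The places $w\mid\ell$ correspond bijectively to the embeddings $\iota\tau:K\to\QQ_\ell$. The local Artin map sends the unit $\iota\tau(\pi_k)$ to an element of inertia on which $\chi_\ell$ takes the value $\iota\tau(\pi_k)^{\pm1}$. The sign depends only on the normalization of the Artin map. By Lemma \ref{inertia}, the product of the factors above $\ell$ is $\iota(\beta_k(h_r))^{\pm1}$. Since all other factors are trivial, this one is trivial as well.
\end{proof}

\subsection{Varying the prime}

The field $K$ is again arbitrary.

\begin{theo}\label{mainProjective}
Given a Weil datum over $K$ and an integer $n$, there are a number field $E$ and a set $\mathcal N$ of primes of density zero with the following property. If $(\iota,r)$ is admissible and $\ell\notin\mathcal N$ splits completely in $E$, then $h_r:\Emb(K)\to\ZZ/n$ is odd.
\end{theo}

\begin{proof}
A Weil datum induces one over any finite extension of $K$, by raising the elements of $\cW_v$ to the residue degrees. Admissible pairs restrict to admissible pairs. So we may assume that $K$ is Galois over $\QQ$ and contains $\mu_{4n}$.

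There are finitely many functions $m:\Gal(K/\QQ)\to\ZZ/n$. Fix one that is not odd, and write $\beta_k=\beta_k(m)$. It suffices to find a number field $L\supset K$ such that, among the primes split completely in $L$, those carrying an admissible pair of type $m$ have density zero. We can then take for $E$ the compositum of these fields $L$.

Consider the fields
\[
M_k=K\bigl(x^{1/n}:x\in\cW_{v_k}\bigr),\qquad N_k=M_k\bigl(\beta_k^{1/n}\bigr).
\]
They are Galois over $K$, of degree at most some constant $D$. The elements of $\cW_{v_k}$ are unimodular, so $M_k\subset K\Qcm$. By Lemma \ref{disjoint}, we may pass to a subsequence for which the $N_k$ are linearly disjoint over a common subfield $L$.

We claim that $LM_k\neq N_k$ for all but finitely many $k$. Otherwise, infinitely many $\beta_k$ become $n$th powers in $L\Qcm$. This is a finite extension of $K\Qcm$. By Kummer theory, only finitely many classes in $(K\Qcm)^\times/(K\Qcm)^{\times n}$ become trivial in it. So there are $j\neq k$ for which $\beta=\beta_k/\beta_j$ is an $n$th power in $K\Qcm$. By Lemma \ref{kummer}, $\beta\,c(\beta)\in K^{\times n}$ for every $c$. The primes $\tau(v_k)$ are distinct and do not lie above $p_j$. Taking the valuation at $\tau(v_k)$, we find
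\[
m(\tau)+m(c\tau)=0\quad\text{in }\ZZ/n
\]
for all $\tau$ and $c$. This contradicts the choice of $m$ and proves the claim. We discard the finitely many exceptional $k$.

Now let $(\iota,r)$ be admissible of type $m$, with $\ell$ split completely in $L$. Let $\mathfrak l$ be the prime of $L$ defined by $\iota$. Suppose that $p_k\neq\ell$ and that $\mathfrak l$ splits completely in $LM_k$. Then $\iota(\cW_{v_k})\subset\QQ_\ell^{\times n}$, so $\iota(\beta_k)$ is an $n$th power by Proposition \ref{reciprocity}. Since $\QQ_\ell$ contains $\iota(\mu_n)$, the prime $\mathfrak l$ splits completely in $N_k$.

Thus, for each fixed $k$ and all but finitely many such $\mathfrak l$, the Frobenius class of $\mathfrak l$ in $\Gal(N_k/L)$ avoids the set
\[
\Gal(N_k/LM_k)\smallsetminus\{1\}.
\]
This set is nonempty and stable under conjugation. By linear disjointness and the Chebotarev theorem, the primes of $L$ satisfying the first $J$ of these conditions have density at most $(1-1/D)^J$. As $J$ is arbitrary, the primes $\mathfrak l$ in question have density zero. They have degree one, so the same is true of the rational primes below them.
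\end{proof}

\begin{rem}\label{whySplit}
The splitting condition is used in Lemma \ref{inertia} and Proposition \ref{reciprocity}. If several embeddings of $K$ induce the same place above $\ell$, tame inertia at that place records only one linear combination of the corresponding values of $h_r$. If $n$ is prime to $\ell(\ell-1)$, the determinant on inertia records nothing.
\end{rem}

\section{Lifting Results}\label{systems}

\subsection{Symmetry in the monodromy group}

\begin{theo}\label{monodromy}
Let $\{\rho_\iota\}$ be a pure compatible system whose monodromy groups $G_\iota$ are connected. Assume that, for all but finitely many $\ell$, the $\rho_\iota$ are crystalline at the places above $\ell$. Then there is a number field $E$ such that the type
\[
h_{\rho_\iota}:\Emb(K)\longrightarrow\pi_1(G_\iota)
\]
is symmetric for all $\iota$ whose prime $\ell$ splits completely in $E$ and lies outside a set of density zero.
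\end{theo}

\begin{proof}
Semisimplification replaces $G_\iota$ by its reductive quotient and does not change the type. So we assume that all $\rho_\iota$ are semisimple, of dimension $d$. Passing to a finite extension of $K$ does not change the connected groups $G_\iota$. We may therefore assume that one member, with residue characteristic $\ell_0$, is trivial modulo $\ell_0^2$ on a stable lattice. After enlarging $S$, the roots of each $P_v$ then generate a torsion-free group. By purity, we may also assume that their ratios are unimodular.

Let $\ell$ be large and split completely in the field $E_1$ of Theorem \ref{descent}. Then $G_\iota$ has a split model $G$ over $\QQ_\ell$ such that $\rho_\iota$ takes values in $G(\QQ_\ell)$. Each fundamental weight $\omega$ of the simply connected cover of $G^{\mathrm{ad}}$ defines an irreducible representation over $\QQ_\ell$. Its projectivization is a $\QQ_\ell$-homomorphism
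\[
R_\omega:G\longrightarrow G^{\mathrm{ad}}\longrightarrow\PGL_{n_\omega}.
\]
Identify $\ZZ/n_\omega$ with $n_\omega^{-1}\ZZ/\ZZ$. Then $R_\omega$ sends the class of a cocharacter $\mu$ of $G^{\mathrm{ad}}$ to $-\langle\omega,\mu\rangle$ modulo $\ZZ$. The fundamental weights are dual to the simple coroots, so these maps are jointly injective on $\pi_1(G^{\mathrm{ad}})$.

There are finitely many root systems of rank at most $d$. Hence there is a constant $B$, depending only on $d$, such that $n_\omega\leq B$ and every weight of $\Ad\circ R_\omega$ is a sum of at most $B$ roots. Every root of $G$ is a difference of two weights of $G\subset\GL_d$. Let $\cW_v$ consist of the $\Gamma_\QQ$-conjugates of all products of at most $B$ ratios of roots of $P_v$. These sets form a Weil datum that does not depend on $\iota$, and every pair $(\iota,R_\omega\circ\rho_\iota)$ is admissible for it.

Apply Theorem \ref{mainProjective} for each $n\leq B$. Let $E$ be the compositum of $E_1$ with the resulting fields, and exclude the union of the resulting sets of primes. For the remaining $\ell$ that split completely in $E$, the image of $h_{\rho_\iota}$ in $\pi_1(G^{\mathrm{ad}})$ is odd. Its image in $X_*(G^{\mathrm{ab}})$ is the weight function of a de Rham character, and hence is symmetric. The theorem follows from the injectivity of \eqref{inj}.
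\end{proof}

\subsection{Application to weakly compatible systems}

Let $H$ be a connected reductive group over $\Qb$. We view it over $\Qlb$ by means of $\iota$, which does not change $\pi_1(H)$.

\begin{defi}\label{weakly}
A family of geometric representations $\rho_\iota:\Gamma_K\to H(\Qlb)$, indexed by all $\iota$, is a \emph{pure weakly compatible system} if:
\begin{enumerate}
\item the representations $\Ad\circ\rho_\iota$ form a pure compatible system;
\item for all but finitely many $\ell$, the $\rho_\iota$ are crystalline at the places above $\ell$;
\item the type $h=h_{\rho_\iota}:\Emb(K)\to\pi_1(H)$ is independent of $\iota$.
\end{enumerate}
\end{defi}

This asks for less than the usual definition, in which the semisimple Frobenius classes in $H$ and the Hodge--Tate cocharacters themselves are independent of $\iota$.

\begin{theo}\label{mainA}
The type of a pure weakly compatible system is symmetric. If $K$ contains a CM field, then every member of the system has a geometric lift through every central torus extension of $H$.
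\end{theo}

\begin{proof}
Symmetry can be checked over a finite extension of $K$. By Theorem \ref{descent}(1), we can choose the extension so that the monodromy groups $G_\iota\subset H^{\mathrm{ad}}$ of $\Ad\circ\rho_\iota$ are connected. By Theorem \ref{monodromy}, the type of $\Ad\circ\rho_\iota$ in $\pi_1(G_\iota)$ is symmetric for at least one $\iota$. By condition (3), the image of $h$ in $\pi_1(H^{\mathrm{ad}})$ is therefore symmetric. Its image in $X_*(H^{\mathrm{ab}})$ is the weight function of a de Rham character. So $h$ is symmetric by \eqref{inj}. Now apply Proposition \ref{lifting}(1), over the original field $K$, to each $\rho_\iota$.
\end{proof}

For example, we obtain Kuga--Satake lifts for abstract orthogonal systems.

\begin{cor}
Let $d\geq3$ and let $\{\rho_\iota\}$ be a pure compatible system of geometric representations with values in $\mathrm{SO}_d(\Qlb)$. Assume that they are crystalline above $\ell$ for almost all $\ell$, and that their Hodge--Tate weights at each $\tau$ are independent of $\iota$. Then every $\rho_\iota$ has a geometric lift to $\mathrm{GSpin}_d(\Qlb)$ over $K(\sqrt{-1})$.
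\end{cor}

\begin{proof}
The adjoint representation is $\wedge^2\rho_\iota$. The class $h(\tau)\in\pi_1(\mathrm{SO}_d)=\ZZ/2$ is the sum of the positive Hodge--Tate weights at $\tau$. Thus Definition \ref{weakly} is satisfied, and Theorem \ref{mainA} applies.
\end{proof}

\subsection{Application to the cohomology of varieties}

Let $Y/K$ be smooth and projective, and let $\rho_\ell$ be the representation of $\Gamma_K$ on $H^i(Y_{\Qb},\Qlb)$. We prove Theorem B in a form that is stable under extension of the base field.

\begin{theo}\label{mainB}
There is a number field $E$ such that the following holds for all primes $\ell$ that split completely in $E$, outside a set of density zero. Let $K'/K$ be any finite extension, and let $R$ be a homomorphism from the Zariski closure of $\rho_\ell(\Gamma_{K'})$ to a connected reductive group $H$ over $\Qlb$. Then the type of $R\circ\rho_\ell|_{\Gamma_{K'}}$ is symmetric. If $K'$ contains a CM field, this representation has a geometric lift through every central torus extension of $H$.
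\end{theo}

\begin{proof}
The $\rho_\ell$ form a pure compatible system by \cite{Del74}. They are de Rham, and crystalline at the places of good reduction, by \cite{Fal}. Choose $K_1/K$ over which all monodromy groups are connected, and apply Theorem \ref{monodromy} over $K_1$. For the primes it provides, the type of $\rho_\ell|_{\Gamma_{K_1}}$ in $\pi_1(G_\ell^\circ)$ is symmetric. Pull this type back to $K_1K'$ and apply $R|_{G_\ell^\circ}$. We find that the type of $R\circ\rho_\ell$ is symmetric over $K_1K'$, and hence over $K'$. The last assertion is Proposition \ref{lifting}(1).
\end{proof}

Finally, we turn to families. We call an $\ell$-adic local system on a variety over a number field geometric, or pure, if its stalks at all closed points are.

\begin{cor}\label{localSystems}
Let $X/K$ be a smooth geometrically connected variety and let $f:\mathcal Y\to X$ be smooth and projective. There is a number field $E$ such that the following holds for all primes $\ell$ that split completely in $E$, outside a set of density zero. Over some finite extension $K'/K$, there is a decomposition
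\[
R^if_*\Qlb\simeq\bigoplus_j\mathbb L_j\otimes U_j,
\]
where the $\mathbb L_j$ are local systems on $X_{K'}$ that are irreducible on $X_{\Qb}$, the $U_j$ are representations of $\Gamma_{K'}$, and all $\mathbb L_j$ and $U_j$ are geometric and pure.
\end{cor}

\begin{proof}
Enlarge $K$ so that it contains $\sqrt{-1}$ and there is a point $x\in X(K)$. Take $\ell$ as in Theorem \ref{mainB} for the fibre $\mathcal Y_x$. Put $\mathbb V=R^if_*\Qlb$, and let $\Pi$ be the fundamental group of $X_{\Qb}$ at $x$. By Deligne's semisimplicity theorem \cite[\S4.2]{Del71}, $\mathbb V_x$ is a semisimple $\Pi$-module. Choose $K'$ so that $\Gamma_{K'}$ preserves each isotypic component. The point $x$ identifies the fundamental group of $X_{K'}$ with $\Pi\rtimes\Gamma_{K'}$.

Fix an isotypic component, with irreducible constituent $\sigma:\Pi\to\GL(L)$. The image of $\Pi$ on this component spans an algebra isomorphic to $\mathrm{End}(L)$, which is normalized by $\Gamma_{K'}$. Conjugation defines a representation
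\[
r:\Gamma_{K'}\longrightarrow\mathrm{Aut}(\mathrm{End}(L))=\PGL(L).
\]
It is the restriction of an algebraic homomorphism on the Zariski closure of the image of $\Gamma_{K'}$ in $\GL(\mathbb V_x)$. By Theorem \ref{mainB}, $r$ has a geometric lift $\widetilde r$ to $\GL(L)$. The character $\det\widetilde r$ is de Rham, hence pure. The representation $\Ad\,r$ is a subrepresentation of $\mathrm{End}(\mathbb V_x)$, so the ratios of the Frobenius eigenvalues of $\widetilde r$ are unimodular at almost all places. Therefore $\widetilde r$ is pure.

By construction, $\sigma(g\gamma g^{-1})=\widetilde r(g)\sigma(\gamma)\widetilde r(g)^{-1}$ for $\gamma\in\Pi$ and $g\in\Gamma_{K'}$. So $(\gamma,g)\mapsto\sigma(\gamma)\widetilde r(g)$ defines a local system $\mathbb L$ on $X_{K'}$ with $\mathbb L_x=\widetilde r$. Put $U=\mathrm{Hom}_\Pi(L,\mathbb V_x)$. Evaluation identifies $\mathbb L\otimes U$ with the chosen isotypic component of $\mathbb V$. The representation $U$ is contained in $\widetilde r^{\,\vee}\otimes\mathbb V_x$, so it is geometric and pure. Since $\mathbb L$ embeds in $\mathbb V\otimes U^\vee$, it is geometric and pure as well.
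\end{proof}

\end{document}
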